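# Universal self-similar decay in ballistic annihilation, for every annihilation probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially homogeneous Boltzmann equation for hard spheres in $\mathbb R^3$ which annihilate with probability $\alpha$ when they meet and scatter elastically otherwise. We establish non-concentration estimates in Orlicz spaces and deduce that all the particles eventually disappear. For every $\alpha\in(0,1)$, we then prove that there is a unique bounded isotropic self-similar profile. It attracts every bounded isotropic solution, and every isotropic solution when $\alpha\le1/2$. The decay exponents of these solutions therefore do not depend on the initial datum, as conjectured by Coppex, Droz and Trizac. Earlier results required $\alpha$ to be small.

**Contents.** 1. Introduction and main results. 2. Non-concentration in Orlicz spaces. 3. Cooling and compactness of isotropic solutions. 4. A comparison principle. 5. Proof of the convergence theorem. Appendix: Some facts about isotropic collisions.

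## 1. Introduction and main results

This paper is devoted to the large time behaviour of a homogeneous gas of hard spheres in which a collision destroys both particles with probability $\alpha\in(0,1)$ and is elastic with probability $\beta:=1-\alpha$. The density $f(t,v)\ge0$ of particles with velocity $v\in\mathbb R^3$ solves
$$\partial_tf=\beta\,Q^+(f,f)-L(f)\,f,\qquad f(0,\cdot)=f_{\rm in}.\tag{1.1}$$

For pure annihilation ($\alpha=1$), the number of particles is predicted to decay like a power of time, with an exponent which depends on the behaviour of $f_{\rm in}$ near $v=0$ [5, 17]. On the basis of simulations, Coppex, Droz and Trizac [9] conjectured that this memory is lost for every $\alpha<1$: the rescaled distribution should converge to one universal profile.

The mathematical results on this conjecture concern small $\alpha$. Bagland and Lods constructed a self-similar profile for $\alpha$ below a threshold which is at most $1/4$ in dimension three [3], and proved its uniqueness in a smaller range [4]. Alonso, Bagland and Lods [2] proved that it attracts solutions with Sobolev regularity and finite Fisher information, again for small $\alpha$, and left the case of larger $\alpha$ open. The last two works perturb the elastic equation. Away from that regime there is no known entropy, no conserved quantity and no explicit candidate for the profile.

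Here we prove existence, uniqueness and attraction of the profile for all $\alpha\in(0,1)$, in the class of isotropic solutions. The argument has three ingredients.

(i) *Non-concentration in place of entropy.* For Theorem 1.1 we follow the idea used for granular gases by Mischler, Mouhot and Rodriguez Ricard [15], which builds on [10]. The gain term is estimated in dual form by Young's inequality and the changes of variables $v\to v'$ and $v_*\to v'$ of [1, 18], and its grazing part is absorbed by the loss term. Here this bounds every Orlicz norm by a power of the number of particles. For isotropic solutions we use this bound on bounded time intervals, and the explicit form of the gain term gives one which is uniform in self-similar variables.

(ii) *A comparison principle.* We order isotropic distributions by the mean energy of the particles with energy below $k$, for all $k$. This is the mean inactivity time order of reliability theory [13]. We show that the equation respects this order at any contact point where the gas is cooling. Convex functions of the energy are a standard tool for isotropic kinetic equations (see for instance [12]), but this principle appears to be new.

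(iii) *A rigidity theorem.* By (i), rescaled solutions accumulate on solutions defined for all self-similar times. By (ii) and the sliding method [6, 7], there is only one such solution.

### 1.1 The collision operator and its scaling

We write $u=v-v_*$, $\hat u=u/|u|$ and $f_*=f(v_*)$, and $d\sigma$ is the uniform probability measure on $\mathbb S^2$. Then
$$L(f)(v)=\int f_*\,|u|\,dv_*,\qquad \int Q^+(f,f)\,\varphi\,dv=\iiint ff_*\,|u|\,\varphi(v')\,d\sigma\,dv\,dv_*,$$
where $v'=\frac12(v+v_*+|u|\sigma)$. Let $L^1_q$ be the space $L^1$ with weight $1+|v|^q$.

We use the Cauchy theory of [3, Appendix A]: for $0\le f_{\rm in}\in L^1_3$, equation (1.1) has a unique nonnegative solution
$$f\in C([0,\infty);L^1_2)\cap L^1_{\rm loc}((0,\infty);L^1_3),$$
and its mass and energy do not exceed the initial ones. The word *solution* refers to this one, with $f_{\rm in}\ne0$. It is $C^1$ in time with values in $L^1$. By uniqueness, it is isotropic (a function of $|v|$) when $f_{\rm in}$ is.

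The number of particles and the mean square velocity are
$$n(t)=\int f\,dv,\qquad E=\frac1n\int f\,|v|^2\,dv.$$
Since $\dot n=-\alpha\int L(f)f\,dv\ge-Cn$, we have $n>0$. Setting $\tau(t)=\int_0^tn$ and $\psi(\tau(t),v)=f(t,v)/n(t)$, we obtain an equation for probability densities:
$$\partial_\tau\psi=\beta\,Q^+(\psi,\psi)-(\nu-\alpha a)\,\psi,\qquad \nu=L(\psi),\quad a=\int\nu\psi\,dv.\tag{1.2}$$
It is invariant under the scaling
$$\psi^\lambda(\tau,v)=\lambda^{-3}\psi(\lambda\tau,v/\lambda),\qquad\lambda>0.\tag{1.3}$$
The function $\tau^3\Psi(\tau v)$ solves (1.2) exactly when the probability density $\Psi$ solves
$$(3-\kappa)\Psi+v\cdot\nabla\Psi=\beta\,Q^+(\Psi,\Psi)-L(\Psi)\Psi,\qquad\kappa=\alpha\int L(\Psi)\Psi\,dv.\tag{1.4}$$
Then $\tau^{3-\kappa}\Psi(\tau v)$, with $\tau^{1+\kappa}=1+(1+\kappa)t$, is a self-similar solution of (1.1).

### 1.2 Statement of the main results

The first result needs no symmetry.

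**Theorem 1.1.** *There is $\vartheta=\vartheta(\alpha)>0$ such that every solution has the following properties.*

*(i) For every convex $\Lambda:\mathbb R_+\to\mathbb R_+$ with $\Lambda(0)=\Lambda'(0)=0$, the function $t\mapsto\int\Lambda(n^\vartheta f)\,dv$ is nonincreasing. So is $n^\vartheta\|f\|_{L^p}$ for $1<p\le\infty$.*

*(ii) $n(t)\to0$ as $t\to\infty$. If $f_{\rm in}\in L^p$ with $p>1$, then $n(t)\le Ct^{-3/(3+(1+\vartheta)p')}$, where $p'=p/(p-1)$.*

Our main result describes the isotropic solutions.

**Theorem 1.2.** *Let $\alpha\in(0,1)$.*

*(i) Equation (1.4) has a solution $\Psi\in L^1_4$ which is a bounded, continuous, isotropic and radially nonincreasing probability density.*

*(ii) There is $p_\alpha<\infty$ with the following property. Let $0\le f_{\rm in}\in L^1_3$ be isotropic and nonzero, and assume that*
$$f_{\rm in}\in L^p\ \text{ for some }p\in(p_\alpha,\infty],\qquad\text{or}\qquad\alpha\le1/2.\tag{1.5}$$
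*Then $\tau(t)\to\infty$ and*
$$\int\Big|\frac{f(t,v/\tau(t))}{n(t)\,\tau(t)^3}-\Psi(v)\Big|\,(1+|v|^2)\,dv\longrightarrow0\qquad\text{as }t\to\infty.$$

*(iii) For these solutions, with $\xi=\kappa/(1+\kappa)\in(0,1)$,*
$$\frac{t\,\dot n}{n}\to-\xi,\qquad\frac{\log\sqrt E}{\log t}\to-(1-\xi),\qquad t\,n\sqrt E\to\frac1{1+\kappa}\Big(\int\Psi|v|^2dv\Big)^{1/2}.$$

*(iv) If a solution of the form $c_1(t)f_{\rm in}(c_2(t)v)$ has a datum as in (ii), then $f_{\rm in}$ is a multiple of a dilate of $\Psi$.*

**Remarks 1.3.**

1. For isotropic data in dimension three, this proves the conjecture of [9] without further restriction when $\alpha\le1/2$. For every $\alpha<1$, it proves the conjecture for a class which contains all bounded data.

2. No smoothness or lower bound is required of $f_{\rm in}$, which may vanish near $v=0$.

3. Unlike [2], we assume isotropy and obtain no rate of convergence. We make no claim in other dimensions, or for data violating (1.5).

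### 1.3 Plan of the paper

Section 2 contains the Orlicz estimates and the proof of Theorem 1.1. In Section 3 we prove that rescaled isotropic solutions are relatively compact. Section 4 establishes the comparison principle, and Section 5 completes the proof of Theorem 1.2. The explicit formulas for isotropic collisions are derived in the appendix. Constants $c,C>0$ depend only on $\alpha$ unless we say otherwise.

## 2. Non-concentration in Orlicz spaces

### 2.1 Estimate of the gain term

The following is a form of [15, Theorem 2.1] for level sets. Its constant involves only the minimum of the collision frequency, which the loss of particles controls.

**Proposition 2.1.** *There is an absolute constant $C_0$ such that, for $0\le f\in L^1_1$, $k>0$ and $A=\{f>k\}$,*
$$\int_AQ^+(f,f)\,dv\le\int_AL(f)f\,dv+C_0\,\min L(f)\int_Af\,dv.$$

We first recall the changes of variables.

**Lemma 2.2** ([15, Lemma 2.3 and its proof]). *For fixed $(v_*,\sigma)$, the map $v\mapsto v'$ is one-to-one on $\{\hat u\cdot\sigma>-1\}$, with Jacobian $(1+\hat u\cdot\sigma)/8$. For fixed $(v,\sigma)$, the map $v_*\mapsto v'$ is one-to-one on $\{\hat u\cdot\sigma<1\}$, with Jacobian $(1-\hat u\cdot\sigma)/8$.*

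*Proof of Proposition 2.1.* Write $\nu=L(f)$, let $v_0$ be a minimum point of $\nu$, and set $\varepsilon=1/12$. Exchanging $v$ and $v_*$ fixes $v'$ and reverses $u$. Hence
$$\int_AQ^+(f,f)=2\iiint_{\hat u\cdot\sigma\ge0}ff_*|u|\,\mathbf 1_A(v')=2(I^r+I^t),$$
where $I^r$ is the part with $\hat u\cdot\sigma>1-\varepsilon$. Young's inequality for the function $(\cdot-k)_+$ gives
$$y\,\mathbf 1_A(v')\le(y-k)_++k\,\mathbf 1_A(v').\tag{2.1}$$

In $I^r$ we use (2.1) with $y=f(v)$, and change $v$ to $v'$ in the second term. The vector $v'-v_*=\frac12|u|(\hat u+\sigma)$ bisects the angle between $\hat u$ and $\sigma$, and $|u|\le\sqrt2\,|v'-v_*|$. So in both terms $\sigma$ lies in a cap of measure $\varepsilon/2$, and
$$2I^r\le\varepsilon\int\nu\,(f-k)_++8\sqrt2\,\varepsilon k\int_A\nu\le\int_A\nu f.$$

In $I^t$ we write $|u|\le|v_*-v_0|+|v-v_0|$. For the first term we use (2.1) with $y=f(v)$ and the change $v\to v'$. For the second we use $y=f(v_*)$ and the change $v_*\to v'$. This gives
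$$I^t\le\nu(v_0)\Big[2\int(f-k)_++(8+8/\varepsilon)\,k|A|\Big]\le104\,\nu(v_0)\int_Af.\qquad\square$$

### 2.2 Proof of Theorem 1.1

Set $\vartheta=C_0/\alpha$ and $g=n^\vartheta f$. We have $\min L(f)\le n^{-1}\int L(f)f=-\dot n/(\alpha n)$. The chain rule and Proposition 2.1 give, for $k>0$ and almost every $t$,
$$\frac d{dt}\int(g-k)_+\le\Big(C_0\min L(f)+\vartheta\,\frac{\dot n}n\Big)\int_{\{g>k\}}g\le0.$$
Point (i) follows, since $\Lambda(y)=\int_0^\infty(y-k)_+\,\Lambda''(dk)$.

For (ii), take the supremum over balls $B$ of radius $r$ in
$$-\dot n\ge\alpha\,r\,n\Big(n-\sup_B\int_Bf\Big).\tag{2.2}$$
By (i), $\int_Bg(t)\le\int(g(0)-k)_++k|B|$. If $n$ had a positive limit, we could choose $k$ and then $r$ so that $\int_Bf\le n/2$ at all times. Then (2.2) would make $n$ negative in finite time.

If $f_{\rm in}\in L^p$, then $\int_Bf\le Cn^{-\vartheta}r^{3/p'}$, with constants depending on $f_{\rm in}$. The choice $r=c\,n^{(1+\vartheta)p'/3}$ gives $\dot n\le-c\,n^{2+(1+\vartheta)p'/3}$, and the stated bound follows. $\square$

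## 3. Cooling and compactness of isotropic solutions

### 3.1 The equation in the energy variable

From now on $\psi$ is isotropic. We use the variable $x=|v|^2$, whose law under $\psi$ is
$$\mu(dx)=\sqrt x\,F(x)\,dx,\qquad F(|v|^2)=2\pi\psi(v).$$
We regard $\nu$ and $G=2\pi Q^+(\psi,\psi)$ as functions of $x$. Equation (1.2) becomes
$$\partial_\tau F=\beta G-(\nu-\alpha a)F.\tag{3.1}$$
By Lemma A.1,
$$\nu(x)=\int K(x,y)\,\mu(dy),\qquad K(x,y)=\sqrt{x\vee y}+\frac{x\wedge y}{3\sqrt{x\vee y}},$$
$$G(x)=\iint W\,F(y)F(z)\,dy\,dz,\qquad W=x^{-1/2}\min\{x,y,z,(y+z-x)_+\}^{1/2}.$$
We shall use the quantities
$$m(k)=\mu([0,k]),\qquad Z(k)=\int(k-x)_+\,\mu(dx),\qquad U(k)=\int_k^\infty F\,dx,\qquad V=U(0).$$
Thus $Z'=m$, $E=\int x\,d\mu$ and $V=\int\psi/|v|\,dv$.

The kernel $K$ is $C^1$ in $x$, with $\partial_xK\ge\frac13(x\vee y)^{-1/2}$ and $\partial_x^2K=-\frac14(x-y)_+x^{-5/2}$. So $\nu$ is strictly increasing and concave, and
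$$\nu''(x)=-\frac{Z(x)}{4x^{5/2}},\qquad3\nu'(k)=\frac34\int_k^\infty\frac{Z(x)}{x^{5/2}}\,dx,\qquad3\nu'(0)=V.\tag{3.2}$$
We also have $\sqrt x\le\nu(x)\le\nu(0)+\sqrt x$ and $a\le2\nu(0)\le2\sqrt E$.

The weight $W$ is nonincreasing in $x$, and equals $1$ when $y,z\ge x$. It is at most $(1\wedge\sqrt{y/x})(1\wedge\sqrt{z/x})$, because $x(y+z-x)\le yz$ for $y,z\le x$. Hence $G$ is nonincreasing and
$$U(x)^2\le G(x)\le\Big(\int\frac{\mu(dy)}{\sqrt{x\vee y}}\Big)^2\le\min\{V^2,1/x\}.\tag{3.3}$$
Hölder's inequality gives $1-m(k)\le U(k)^{2/3}E^{1/3}$. Integrating (3.1) over $[0,k]$, we find
$$\partial_\tau m(k)\ge\frac{2\beta\,k^{3/2}}{3E}\,(1-m(k))^3-(\nu(k)-\alpha a)\,m(k).\tag{3.4}$$

### 3.2 Decay of the moments

**Proposition 3.1.** *For an isotropic solution, $\tau(t)\to\infty$, and for all $\tau>0$*
$$E(\tau)\le C\tau^{-2},\qquad\int x^2\,\mu(\tau,dx)\le C\tau^{-4}.$$

*Proof of Proposition 3.1.* We proceed in three steps.

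*Step 1. Dissipation.* Elastic collisions conserve energy, so
$$\frac{dE}{d\tau}=-\alpha\int(\nu(x)-\nu(E))(x-E)\,\mu(dx).\tag{3.5}$$
The integrand is nonnegative, and by Jensen's inequality $\nu'\ge\nu'(E)\ge\frac13(2E)^{-1/2}$ on $[0,E]$. Thus
$$\frac{dE}{d\tau}\le-c\,E^{3/2}\,m(E/2).$$
In particular $\frac d{dt}n^{-1}=\alpha a\le2\sqrt{E(0)}$, and $\tau(t)\to\infty$.

*Step 2. Cooling.* Fix $\tau_0$ and set $E_0=E(\tau_0)$, $k=E_0/8$ and $I=[\tau_0,\tau_0+E_0^{-1/2}]$. Suppose that $E\ge E_0/4$ on $I$. By (3.4),
$$\partial_\tau m(k)\ge\sqrt{E_0}\,(c-Cm(k))\quad\text{on }I,$$
so $m(E/2)\ge m(k)\ge c$ on the second half of $I$. Step 1 then gives $E(\tau_0+E_0^{-1/2})\le(1-c)E_0$. This also holds if $E$ falls below $E_0/4$ on $I$.

Starting from $\tau_0=0$, put $h_j=E(\tau_j)^{-1/2}$ and $\tau_{j+1}=\tau_j+h_j$. Then $h_{j+1}\ge(1+c)h_j$, so $\tau_{j+1}\le Ch_j$. This proves the bound on $E$.

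*Step 3. The fourth moment.* We use the differential inequality argument of [19] and [15, Section 3.1]. For $R\ge4E(0)/\alpha$, let $\varphi(x)=x^2-(x-R)_+^2$ and $Y=\int\varphi\,d\mu$. The function $\varphi$ is superadditive and $\varphi''\le2$. So a collision between energies $y$ and $z$ increases the sum of the values of $\varphi$ by at most $2yz$. Since $K(y,z)\le\sqrt y+\sqrt z$,
$$\frac{dY}{d\tau}\le-\alpha\int\sqrt x\,\varphi\,d\mu+2E\int x^{3/2}d\mu+2\sqrt E\,Y.$$
With $h=4E/\alpha\le R$, we have $x^{3/2}\le h^{3/2}+\sqrt x\,\varphi/h$. Using $\sqrt x\ge\varphi^{1/4}$, Jensen's inequality and Step 2, we get
$$\frac{dY}{d\tau}\le-\frac\alpha2Y^{5/4}+C\tau^{-5}+C\tau^{-1}Y.$$
A large multiple of $\tau^{-4}$ is a supersolution, independently of $R$. We conclude by letting $R\to\infty$. $\square$

### 3.3 Non-concentration in self-similar variables

Set $\tilde\nu=\nu-\nu(0)\ge0$, and let $\Gamma>0$ solve $\Gamma'=(\nu(0)-\alpha a)\Gamma$ with $\Gamma(0)=1$. Duhamel's formula splits $F=F^{\rm u}+F^{\rm c}$ into an uncollided and a collided part:
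$$F^{\rm u}(\tau,x)\le\frac{F(0,x)}{\Gamma(\tau)},\qquad F^{\rm c}(\tau,x)=\beta\int_0^\tau\frac{\Gamma(s)}{\Gamma(\tau)}\,G(s,x)\,e^{-\int_s^\tau\tilde\nu(s',x)\,ds'}\,ds.\tag{3.6}$$
The function $F^{\rm c}$ is nonincreasing in $x$.

When $\alpha$ is large, the factor $1/\Gamma$ may amplify the density near $x=0$. The next lemma limits this effect, using only that the total mass is $1$.

**Lemma 3.2.** *Let $\psi$ be an isotropic solution of (1.2) on $(0,\infty)$ with $E\le A\tau^{-2}$, and let $\Gamma$ be any positive solution of $\Gamma'=(\nu(0)-\alpha a)\Gamma$. Then*
$$\int_0^\tau s^2\,\Gamma(s)\,ds\le C_1\,\tau^3\,\Gamma(\tau),\qquad C_1=C_1(\alpha,A).$$

*Proof of Lemma 3.2.* Fix $\tau$, and set $k=\tau^{-2}$ and $Y(s)=e^{s/\tau}\Gamma(s)\,m(s,k)$. Since $\nu(k)\le\nu(0)+1/\tau$, inequality (3.4) gives
$$Y'(s)\ge c\,\tau^{-3}s^2\,\Gamma(s)\,(1-m(s,k))^3,\qquad c=c(\alpha,A).$$
Hence $0\le\Gamma m\le Y\le e\,\Gamma(\tau)$ on $(0,\tau]$, and so $\Gamma(1-m)^3\ge\Gamma-3e\,\Gamma(\tau)$. It remains to integrate over $(s_0,\tau)$ and let $s_0\to0$. $\square$

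For $M>0$, let $\mathcal S_M$ be the set of isotropic solutions $\psi\in C((0,\infty);L^1_2)$ of (1.2) which are probability densities and satisfy
$$F(\tau,x)\le M\tau^3,\qquad\int x^2\,\mu(\tau,dx)\le M\tau^{-4}\qquad\text{for all }\tau>0.$$
This set is invariant under (1.3). We give it the topology of locally uniform convergence in $\tau$ with values in $L^1_2$.

**Proposition 3.3.** *There is $p_\alpha<\infty$ such that, for every datum as in Theorem 1.2 (ii), the following holds for some $M$. Every sequence $\psi^{\lambda_j}$ with $\lambda_j\to\infty$ has a subsequence converging in this topology to an element of $\mathcal S_M$.*

*Proof of Proposition 3.3.* Let $C_1=C_1(\alpha)$ be given by Proposition 3.1 and Lemma 3.2, and set $p_\alpha=\max\{3/2,3C_1\}$. The other constants in this proof may depend on $f_{\rm in}$.

*Step 1. Data in $L^p$.* The function $H(\tau)=\int_0^\tau s^2\Gamma$ satisfies $H\le C_1\tau H'$. Therefore $\tau^3\Gamma(\tau)\ge c\,\tau^{1/C_1}$ for $\tau\ge1$. By Hölder's inequality, $\int_0^hF(0,x)\,dx\le Ch^{1-3/(2p)}$. So for each $R>0$,
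$$\frac1\tau\int_0^{R/\tau^2}F^{\rm u}(\tau,x)\,dx\le\frac{C_R\,\tau^{3/p}}{\tau^3\Gamma(\tau)}\longrightarrow0\qquad(\tau\to\infty).\tag{3.7}$$

By Theorem 1.1, $\|\psi\|_{L^p}$ is bounded on bounded time intervals. So is $V$, because $p>3/2$. By (3.3) and (3.6), the quantity
$$X=\max\Big\{1,\ \sup_{1\le s\le T}s^{-3}\|F^{\rm c}(s)\|_\infty\Big\}$$
is then finite for each $T$.

For $1\le s\le T$, split the integral defining $V(s)$ at $h=s^{-2}X^{-2/3}$. Using (3.7),
$$V(s)\le Cs+Xs^3h+h^{-1/2}\le CsX^{1/3}.$$
We insert $G\le V^2$ in (3.6) and apply Lemma 3.2, which gives $X\le C(1+X^{2/3})$. So $X$ is bounded independently of $T$, and $F^{\rm c}\le C\tau^3$ for $\tau\ge1$.

*Step 2. The case $\alpha\le1/2$.* Here $\nu(0)-\alpha a\ge0$, so $\Gamma$ is nondecreasing. By (3.3) and (3.6), $F^{\rm u}\le F(0,\cdot)$ and $F^{\rm c}\le\tau/x$.

*Step 3. Compactness.* In both cases, the mass of $F^{\rm u}(\tau)$ on $\{x\le R\tau^{-2}\}$ tends to $0$ for each $R$. Its mass on the complement is at most $C/R$ by Proposition 3.1. Hence its total mass tends to $0$.

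After the rescaling (1.3), the collided parts are nonincreasing, and are bounded by $C\tau^3$ or by $\tau/x$. Both bounds are integrable near $0$ against $\sqrt x\,dx$. Helly's theorem and the fourth moment bound give compactness in $L^1_2$ at each time.

Moreover $\|\partial_\tau\psi^\lambda\|_{L^1}\le C/\tau$, and interpolation with the fourth moment gives equicontinuity in $L^1_2$. Ascoli's theorem yields a convergent subsequence. The limit solves (1.2), whose right-hand side is continuous from $L^1_1$ to $L^1$. In the case of Step 1, this limit lies in some $\mathcal S_M$.

*Step 4. Boundedness of the limit when $\alpha\le1/2$.* The limit satisfies $F\le\tau/x$ and $\partial_\tau F\le G$, hence $F(\tau)\le\int_0^\tau G$. Splitting the integral at $y=\tau^{-2}$ gives $\int y^{-3/8}\mu(dy)\le9\tau^{3/4}$. By (3.3), $G\le C\tau^{3/2}x^{-1/4}$, and so $F\le C\tau^{5/2}x^{-1/4}$. The same splitting now gives $V\le C\tau$. Thus $G\le C\tau^2$ and $F\le C\tau^3$. $\square$

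## 4. A comparison principle

In this section we fix $M$ such that $\mathcal S_M\ne\emptyset$, and constants may depend on $M$.

### 4.1 Behaviour at small energies

**Lemma 4.1.** *For $\psi\in\mathcal S_M$, the function $F(\tau,\cdot)$ is continuous and nonincreasing, and*
$$|F(\tau,x)-P(\tau)(1-\ell(\tau)x)|\le C\tau^7x^2.\tag{4.1}$$
*Here $P$ and $\ell$ are positive $C^1$ functions, and*
$$\frac{d\ell}{d\tau}=\frac{1+2\beta}3\,V-\beta\,\ell\,\frac{V^2}P.\tag{4.2}$$
*The set $\mathcal S_M$ is compact.*

*Proof of Lemma 4.1.* Normalise $\Gamma(1)=1$. By Lemma 3.2, $\Gamma(s)\|F(s)\|_\infty\le Ms^3\Gamma(s)$ tends to $0$ along a sequence $s\to0$. So $F$ equals the integral $F^{\rm c}$ in (3.6), which is continuous and nonincreasing in $x$. Compactness follows as in Step 3 above. We set $P=F(\tau,0)$.

At time $s$ we have $V\le Cs$. By (3.2),
$$0\le\tilde\nu\le Csx,\qquad\tilde\nu=\tfrac13Vx+O(s^3x^2).$$
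The weight $W$ equals $1$ for $y,z\ge x$, equals $\sqrt{y/x}$ for $y<x\le z$, and always lies in $[0,1]$. Hence $0\le V^2-G(x)\le Cs^4x$, and
$$G(x)=V^2-2V\int_0^x\big(1-\sqrt{y/x}\big)F(y)\,dy+O(s^6x^2).$$

The first-order bounds, (3.6) and Lemma 3.2 give $0\le P-F\le C\tau^5x$. Inserting this in the last display gives
$$G=V^2-\tfrac23VPx+O(s^6x^2).$$
A second use of (3.6) and Lemma 3.2 yields (4.1), with
$$\Gamma P=\beta\int_0^\tau\Gamma V^2\,ds,\qquad\Gamma P\ell=\beta\int_0^\tau\Gamma(s)\Big[\frac23V(s)P(s)+\frac13V(s)^2\int_s^\tau V\Big]ds.$$
These expressions are positive, and they are $C^1$ because $V$ is continuous. Differentiating them gives (4.2). $\square$

### 4.2 A temperature at each energy level

For $\psi\in\mathcal S_M$ and $0<k<\infty$, we define
$$\omega(\tau,k)=\frac{k\,Z'(k)}{Z(k)},\qquad\Theta_\psi(\tau,k)=k\,\frac{\omega-1}{\frac52-\omega}.$$
The mean of $x$ conditioned on $\{x\le k\}$ is $k(1-1/\omega)$, so $\omega>1$.

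Also $\omega<5/2$. Indeed,
$$\tfrac52Z-kZ'=\int_0^k\big(\tfrac32k-\tfrac52x\big)\sqrt x\,F\,dx.$$
The weight multiplying $F$ has integral zero and changes sign once, from positive to negative, while $F$ is nonincreasing and not constant on $[0,k]$. Thus $\Theta_\psi$ is a positive, strictly increasing function of $\omega$.

By (4.1), $\omega=\frac52-\frac37\ell k+O(k^2)$ as $k\to0$. By the moment bound, $k(\omega-1)\to E$ as $k\to\infty$. We therefore set
$$\Theta_\psi(\tau,0)=\frac7{2\ell},\qquad\Theta_\psi(\tau,\infty)=\frac23E.$$

The uniform expansion (4.1) shows that $P$ and $P\ell$ depend continuously on $(\psi,\tau)$. So both limits are locally uniform in $(\psi,\tau)$, and $\Theta$ is continuous and positive on $\mathcal S_M\times(0,\infty)\times[0,\infty]$. It is $C^1$ in $\tau$ for each $k$, by Lemma 4.1 and because $\psi\in C^1((0,\infty);L^1_2)$. Finally,
$$\Theta_{\psi^\lambda}(\tau,\lambda^2k)=\lambda^2\,\Theta_\psi(\lambda\tau,k),\qquad c\le\tau^2\,\Theta_\psi(\tau,k)\le C,\tag{4.3}$$
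where the bounds follow from the identity and from compactness.

### 4.3 The inequality at a contact point

**Theorem 4.2.** *Let $\psi_1,\psi_2\in\mathcal S_M$ and $\tau_1,\tau_2>0$. Write $\Theta_i=\Theta_{\psi_i}(\tau_i,\cdot)$ and $\dot\Theta_i=\partial_\tau\Theta_{\psi_i}(\tau_i,\cdot)$. Assume that $\Theta_1\le\Theta_2$ on $[0,\infty]$, and that for some $k\in[0,\infty]$*
$$\Theta_1(k)=\Theta_2(k),\qquad\dot\Theta_2(k)\le0.$$
*Then $\dot\Theta_1(k)\le\dot\Theta_2(k)$. If $\dot\Theta_1(k)=0$, then $k<\infty$ and $\Theta_1(\infty)=\Theta_2(\infty)$.*

We first compute $\partial_\tau\omega$ at $k=1$. Let $\rho$ be a positive measure on $[0,1]$, with a density, such that
$$\int d\rho=\omega\in(1,5/2),\qquad\int(1-x)\,d\rho=1.\tag{4.4}$$
Its mean is $\b x:=1-1/\omega$, which we write $\bar x$. Set $\nu_\rho(x)=\int K(x,y)\rho(dy)$ and, for $w\in\mathbb R$,
$$I(\rho)=\iint\Big[\frac23+\frac{4\omega}{15}(y+z-1)\Big]\frac{(y+z-1)_+^{3/2}}{\sqrt{yz}}\,\rho(dy)\rho(dz),$$
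$$\mathcal A(\rho,w)=\frac4{15}\Big(\frac52-\omega\Big)w^2+\Big(1-\frac{8\omega}{15}\int x^2d\rho\Big)w-I(\rho),$$
$$\mathcal B(\rho,w)=\omega\int(x-\bar x)\Big(\nu_\rho(x)+\frac w3\,x\Big)\,d\rho,\qquad\mathcal C=\beta\mathcal A-\alpha\mathcal B.$$

**Lemma 4.3.** *For $\psi\in\mathcal S_M$,*
$$\partial_\tau\omega(\tau,1)=Z(1)\,\mathcal C(\rho,w),\qquad\text{where }\rho=\frac{\mu|_{[0,1]}}{Z(1)},\quad w=\frac{U(1)}{Z(1)}.$$

*Proof of Lemma 4.3.* By (3.1) and Lemma A.2,
$$\frac{\partial_\tau Z(k)}{Z(k)}=\beta\Big[\frac{J(k)}{Z(k)}-\int(y-k)_+F\,dy\Big]-\frac\alpha{Z(k)}\int(k-x)_+\,\nu\,d\mu+\alpha a.\tag{4.5}$$
Separating the energies above and below $k$ in $J$, we have
$$J(k)=\frac4{15}\Big[k^{5/2}U(k)^2+2U(k)\int_0^kx^2d\mu+\iint_{[0,k]^2}(y+z-k)_+^{5/2}F(y)F(z)\Big],$$
$$J'(k)=\frac23\Big[k^{3/2}U(k)^2-\iint_{[0,k]^2}(y+z-k)_+^{3/2}F(y)F(z)\Big].$$
At $k=1$, the $k$-derivative of the left-hand side of (4.5) is $\partial_\tau\omega$. The derivative of the bracket is $(J'-\omega J)/Z+U=Z(1)\mathcal A$. The remaining terms contribute $-\alpha\omega\int(x-\bar x)\,\nu\,d\rho$.

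On $[0,1]$, the function $\nu/Z(1)$ equals $\nu_\rho+wx/3$ plus a constant, and constants integrate to zero against $(x-\bar x)\rho$. This gives the term $-\alpha Z(1)\mathcal B$. $\square$

For measures with the same mass and mean, we write $\rho_1\succeq\rho_2$ if $\int(k-x)_+d\rho_1\ge\int(k-x)_+d\rho_2$ for all $k$. This is the convex order: it implies the same inequality for every integrable convex function [16]. It also implies
$$\iint h\,d\rho_1\,d\rho_1\ge\iint h\,d\rho_2\,d\rho_2$$
whenever $h$ is integrable and convex in each variable separately.

**Lemma 4.4.** *Let $\rho,\rho_1,\rho_2$ satisfy (4.4) with the same $\omega$.*

*(a) If $\rho_1\succeq\rho_2$ and $w\ge0$, then $\mathcal C(\rho_1,w)\le\mathcal C(\rho_2,w)$.*

*(b) The function $w\mapsto\mathcal C(\rho,w)$ is convex.*

*(c) If $\rho$ has positive density near $0$, then $\mathcal C(\rho,-\omega-\frac12)<0$.*

*Proof of Lemma 4.4.* Point (b) holds because $\omega<5/2$.

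*Step 1. Proof of (a).* The terms containing $\int x^2d\rho$ have the required sign, since $w\ge0$.

Next, for $\gamma\in\{3/2,5/2\}$ and $z\in(0,1]$, the function $y\mapsto(y+z-1)_+^\gamma/\sqrt y$ is $C^1$. Where it is positive, its second derivative has the sign of
$$\tfrac34s^2-\gamma s+\gamma(\gamma-1),\qquad s=\frac{y+z-1}y.$$
This polynomial is nonnegative for both values of $\gamma$. Hence $I(\rho_1)\ge I(\rho_2)$.

Finally,
$$\int(x-\bar x)\,\nu_\rho\,d\rho=\frac12\iint K(x,y)\,(x+y-2\bar x)\,\rho(dx)\rho(dy).\tag{4.6}$$
The function $-\bar xK$ is convex in $x$. So is the $C^1$ function $(x+y)K$: for $x<y$ it is a convex quadratic polynomial, and for $x>y$ its second derivative is
$$\tfrac34x^{-1/2}-\tfrac13yx^{-3/2}+\tfrac14y^2x^{-5/2}>0.$$
Thus (4.6) is increasing for the convex order.

*Step 2. Proof of (c).* Put $w_0=-\omega-\frac12$. The function $\nu_\rho$ is strictly concave on $[0,1]$, and
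$$\nu_\rho'(1)=\int\Big(\frac12-\frac y6\Big)\rho(dy)=-\frac{w_0}3.$$
So $\nu_\rho+w_0x/3$ is strictly increasing on $[0,1]$, and $\mathcal B(\rho,w_0)>0$.

For $\mathcal A$, set $s=(1-y)(1-z)/(yz)$. Bernoulli's inequality gives
$$\frac{(y+z-1)_+^{3/2}}{\sqrt{yz}}=yz\,(1-s)_+^{3/2}\ge yz-\frac32(1-y)(1-z)=:h(y,z).$$
The bracket in $I(\rho)$ is nonnegative on $[0,1]^2$, because $\omega<5/2$. With $m_2=\int x^2d\rho$, the relations (4.4) give
$$\iint h\,d\rho\,d\rho=(\omega-1)^2-\frac32,\qquad\iint(y+z-1)\,h\,d\rho\,d\rho=(2\omega+1)m_2-\omega^2-\omega+\frac72.$$
Consequently
$$I(\rho)\ge\frac{8\omega}{15}\Big(\omega+\frac12\Big)m_2-\frac4{15}\omega^3+\frac25\omega^2-\frac25\omega-\frac13.$$
The right-hand side equals $\frac4{15}(\frac52-\omega)w_0^2+(1-\frac8{15}\omega m_2)w_0$. Hence $\mathcal A(\rho,w_0)\le0$. $\square$

*Proof of Theorem 4.2.* The assumption $\Theta_1\le\Theta_2$ means that $\omega_1\le\omega_2$. So the ratio $Z_1/Z_2$ is nonincreasing, and it tends to $1$ at infinity. We distinguish three cases.

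*Case 1: $0<k<\infty$.* By (1.3) we may assume $k=1$. Let $(\rho_i,w_i)$ be as in Lemma 4.3, and set $\hat Z_i=Z_i/Z_i(1)$ and $r=Z_2(1)/Z_1(1)$. Both measures satisfy (4.4) with the same $\omega$.

On $(0,1]$ we have $\hat Z_1\ge\hat Z_2$, so $\rho_1\succeq\rho_2$. On $[1,\infty)$ we have $r\le\hat Z_1/\hat Z_2\le1$. With $w_0=-\omega-\frac12$, the value of $\nu_\rho'(1)$ computed above and (3.2) give
$$w_i-w_0=\frac{3\nu_i'(1)}{Z_i(1)}=\frac34\int_1^\infty\frac{\hat Z_i(x)}{x^{5/2}}\,dx.$$
Therefore $w_1=qw_2+(1-q)w_0$ for some $q\in[r,1]$. By Lemma 4.4 (a) and (b),
$$\mathcal C(\rho_1,w_1)\le\mathcal C(\rho_2,w_1)\le q\,\mathcal C(\rho_2,w_2)+(1-q)\,\mathcal C(\rho_2,w_0).\tag{4.7}$$
We have $\mathcal C(\rho_2,w_2)\le0$ by assumption, and $\mathcal C(\rho_2,w_0)<0$ by (c). So
$$\mathcal C(\rho_1,w_1)\le r\,\mathcal C(\rho_2,w_2).$$
By Lemma 4.3 this says $\partial_\tau\omega_1\le\partial_\tau\omega_2$ at $k=1$, which is the claim.

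If $\dot\Theta_1(1)=0$, then (4.7) forces $q=1$. Thus $\hat Z_1=\hat Z_2$ on $[1,\infty)$, and $\Theta_1(\infty)=\Theta_2(\infty)$.

*Case 2: $k=0$.* Here $\ell_1=\ell_2=\ell$. Set $\hat Z_i=Z_i/P_i$, $w_i=V_i/P_i$ and $r=P_2/P_1$. The ratio $\hat Z_1/\hat Z_2$ is nonincreasing from $1$ to $r$. By (3.2), $q:=w_1/w_2\in[r,1]$.

Equation (4.2) reads $-d\ell_i/d\tau=P_i\,\mathcal C_0(w_i)$, where $\mathcal C_0(w)=\beta\ell w^2-\frac{1+2\beta}3w$. Since
$$\mathcal C_0(w_1)=q\,\mathcal C_0(w_2)-\beta\ell\,q(1-q)\,w_2^2,$$
we conclude exactly as in Case 1.

*Case 3: $k=\infty$.* Here $E_1=E_2=E$ and $Z_1\ge Z_2$, so $\mu_1\succeq\mu_2$. By (3.5),
$$\frac{dE_i}{d\tau}=-\frac\alpha2\iint K(x,y)\,(x+y-2E)\,\mu_i(dx)\mu_i(dy)<0.$$
The kernel is convex in each variable, as in (4.6). Hence $\dot\Theta_1(\infty)\le\dot\Theta_2(\infty)<0$. $\square$

## 5. Proof of the convergence theorem

### 5.1 Rigidity

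**Proposition 5.1.** *For every $M$, the set $\mathcal S_M$ has at most one element.*

*Proof of Proposition 5.1.* Assume that $\mathcal S_M\ne\emptyset$. Consider the set of $\lambda\ge1$ for which there exist $\psi_1,\psi_2\in\mathcal S_M$ and $k\in[0,\infty]$ with
$$\Theta_{\psi_1}(\lambda,k)\ge\Theta_{\psi_2}(1,k).$$
This set contains $1$. It is bounded by (4.3), and closed by compactness. Let $\lambda_*$ be its largest element.

By scaling invariance and continuity,
$$\Theta_{\psi_1}(\lambda\tau,k)\le\Theta_{\psi_2}(\tau,k)\qquad\text{for all }\psi_1,\psi_2\in\mathcal S_M,\ \lambda\ge\lambda_*,\ \tau>0,\ k\in[0,\infty].\tag{5.1}$$
Equality holds at $(\lambda,\tau)=(\lambda_*,1)$ for some $\psi_1,\psi_2$ and $k$, which we now fix.

Suppose that $\lambda_*>1$. We use the notation of Theorem 4.2 with $\tau_1=\lambda_*$ and $\tau_2=1$. Varying $\lambda$ and then $\tau$ in (5.1) gives
$$\dot\Theta_1(k)\le0,\qquad\dot\Theta_2(k)=\lambda_*\,\dot\Theta_1(k).$$
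Theorem 4.2 applies, and gives $\dot\Theta_1(k)\le\lambda_*\dot\Theta_1(k)$. Thus $\dot\Theta_1(k)=0$.

By the last assertion of that theorem, equality in (5.1) also holds at $k=\infty$. Repeating the argument there gives $\dot\Theta_1(\infty)=0$, which the same assertion excludes.

Hence $\lambda_*=1$. Exchanging the two solutions in (5.1), we see that all elements of $\mathcal S_M$ have the same $\Theta$, and so the same $\omega$. This determines $Z$ up to a factor, which is fixed by $Z'(\infty)=1$. Finally $Z''=\mu$. $\square$

### 5.2 Proof of Theorem 1.2

*Step 1. Existence.* Proposition 3.3, applied to a Maxwellian datum, shows that $\mathcal S_M$ is nonempty for large $M$. These sets increase with $M$, so by Proposition 5.1 they all consist of the same solution $\psi_*$.

Since $\mathcal S_M$ is invariant under (1.3), $\psi_*(\tau,v)=\tau^3\Psi(\tau v)$ with $\Psi=\psi_*(1,\cdot)$. Then $\Psi$ solves (1.4), and Lemma 4.1 gives the other properties in (i).

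*Step 2. Convergence.* For a datum as in (ii), Proposition 3.3 shows that $\psi^\lambda\to\psi_*$ as $\lambda\to\infty$. Evaluating at time $1$, with $\lambda=\tau(t)$, gives (ii).

Point (iv) follows from (ii). Indeed, a solution of that form becomes independent of time once it is normalised to unit mass and unit energy.

*Step 3. Exponents.* By (ii), $\alpha\tau a\to\kappa$ and $\tau^2E\to\int\Psi|v|^2dv$. Since $\dot\tau=n$ and $\dot n=-\alpha an^2$,
$$\frac d{dt}\Big(\frac\tau n\Big)=1+\alpha\tau a\longrightarrow1+\kappa.$$
Hence $t\dot\tau/\tau=tn/\tau\to1/(1+\kappa)=1-\xi$. It follows that
$$\frac{t\dot n}n=-(\alpha\tau a)\,\frac{tn}\tau\to-\xi,\qquad\frac{\log\tau}{\log t}\to1-\xi.$$
Together with the limit of $\tau^2E$, this proves (iii). $\square$

## Appendix: Some facts about isotropic collisions

The first formula is classical and goes back to Carleman [8]; see also [11, 14]. We include its short proof.

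**Lemma A.1.** *Let $v$ and $v_*$ have independent uniform directions, with $|v|^2=y$ and $|v_*|^2=z$. For every test function $\varphi$,*
$$\mathbb E\Big[|u|\int\varphi(|v'|^2)\,d\sigma\Big]=\int_0^{y+z}\frac{\min\{x,y,z,y+z-x\}^{1/2}}{\sqrt{yz}}\,\varphi(x)\,dx.$$
*In particular $\mathbb E|u|=K(y,z)$.*

*Proof of Lemma A.1.* Set $S=y+z$ and $b=|v+v_*|$, so that $|u|^2=2S-b^2$. Given $v$ and $v_*$, the variable $x=|v'|^2$ is uniform on the interval $|2x-S|\le b|u|$, with density $1/(b|u|)$. This constraint is equivalent to
$$|b^2-S|\le2\sqrt{x(S-x)}.$$
The variable $b$ has density $b/(2\sqrt{yz})$ on the interval $|b^2-S|\le2\sqrt{yz}$.

The required density in $x$ is therefore $1/(2\sqrt{yz})$ times the length of the intersection of these two intervals in $b$. They are nested, and the smaller one has length $2\min\{x,y,z,S-x\}^{1/2}$. Taking $\varphi=1$ gives $K$. $\square$

**Lemma A.2.** *For bounded $F$ with finite energy, and $k>0$,*
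$$\int(k-x)_+\,(G-\nu F)\,\sqrt x\,dx=J(k)-Z(k)\int(y-k)_+F(y)\,dy,$$
*where*
$$J(k)=\frac4{15}\iint(y\wedge k+z\wedge k-k)_+^{5/2}\,F(y)F(z)\,dy\,dz.$$

*Proof of Lemma A.2.* Let $\varphi(x)=(k-x)_+$. By Lemma A.1, the left-hand side is $\frac12\iint D\,F(y)F(z)\,dy\,dz$, with
$$D=\int_0^{y+z}\min\{x,y,z,y+z-x\}^{1/2}\,\big[2\varphi(x)-\varphi(y)-\varphi(z)\big]\,dx.$$

If $y,z\ge k$, then $D=2\int_0^k\sqrt x\,(k-x)\,dx=\frac8{15}k^{5/2}$.

If $z<k\le y$, then
$$D=2\int_0^k\sqrt{x\wedge z}\,(k-x)\,dx-\sqrt z\Big(y+\frac z3\Big)(k-z)=\frac8{15}z^{5/2}-(y-k)\sqrt z\,(k-z).$$

If $y,z<k$, we may replace $\varphi$ by $(x-k)_+$, because affine functions give $D=0$. For $x>k$ the minimum is $y+z-x$, so $D=\frac8{15}(y+z-k)_+^{5/2}$.

Adding these contributions proves the formula. $\square$
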